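# Square-Root Coarse Separators in Fat-Minor-Free Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonnet, Le, Pilipczuk, and Pilipczuk conjectured that an $n$-vertex graph with no $d$-fat $H$ minor has a balanced separator covered by $O_{H,d}(\sqrt n)$ balls of bounded radius. They proved this with $O(\|H\|^2n^{1/2+\varepsilon})$ balls of radius $O(d/\varepsilon)$, where $\|H\|=|V(H)|+|E(H)|$. We prove the conjecture, with $O\big(\big\lceil\sqrt{\|H\|\log\|H\|\cdot n/d}\,\big\rceil\big)$ balls of radius $37d$. Neither the factor $\sqrt{n/d}$ nor the factor $\sqrt{\|H\|\log\|H\|}$ can be improved. The proof allows arbitrary vertex weights and gives a deterministic polynomial-time algorithm that finds either the separator or a $d$-fat model of $H$. We also show that graphs excluding $H$ as an induced minor have balanced separators dominated by $O_H(\sqrt n)$ vertices.

## 1 Introduction

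Coarse graph theory asks which theorems about graphs survive when "disjoint" is replaced by "far apart". For minors, this replacement leads to the following notion; see Georgakopoulos and Papasoglu [10]. A *$d$-fat model* of a graph $H$ in a graph $G$ assigns a connected subgraph $B_f$ of $G$ to each $f\in V(H)\cup E(H)$, so that

- $B_u$ meets $B_e$ if the vertex $u$ is an end of the edge $e$; and
- $\operatorname{dist}_G(B_f,B_g)\ge d$ for every other pair of distinct $f,g$.

If such a model exists, $H$ is a *$d$-fat minor* of $G$. Graphs excluding $H$ as a fat minor need not be quasi-isometric to $H$-minor-free graphs [5], so coarse versions of the classical theorems require their own proofs. This paper concerns the separator theorem.

A *weighted graph* is a graph $G$ with a function $\mathbf w\colon V(G)\to\mathbb R_{\ge0}$. A set $S\subseteq V(G)$ is a *balanced separator* if no component of $G-S$ carries more than half of the total weight.

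**Theorem 1** (Alon, Seymour, and Thomas [1]). *Weighted $H$-minor-free graphs on $n$ vertices have balanced separators of size $O_H(\sqrt n)$.*

In the coarse setting one counts balls instead of vertices. A set is *$(k,r)$-coverable* if it lies in the union of at most $k$ balls of radius $r$ in $G$. Bonnet, Le, Pilipczuk, and Pilipczuk proposed the following analogue of Theorem 1 and proved an approximate form of it. We write $\|H\|=|V(H)|+|E(H)|$ and always assume $\|H\|\ge2$.

**Conjecture 1** ([2, Conjecture 1]). *For all $H$ and $d$ there are $c$ and $r$ such that weighted $n$-vertex graphs with no $d$-fat $H$ minor have $(c\sqrt n,r)$-coverable balanced separators.*

**Theorem 2** ([2, Theorem 2]). *For each $\varepsilon>0$, weighted $n$-vertex graphs with no $d$-fat $H$ minor have $(O(\|H\|^2n^{1/2+\varepsilon}),O(d/\varepsilon))$-coverable balanced separators. Such a separator, or a $d$-fat model of $H$, can be found in randomized polynomial time.*

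Several related results have appeared since. Hickingbotham, Illingworth, Micek, and Walczak [11] bounded the Assouad–Nagata dimension of fat-minor-free graphs. This gives covers of bounded overlap, close to the clustering requested in [2, Conjecture 2]. As noted in [2], even that clustering would leave a factor $\log n$ in their argument. For the more restrictive case of an excluded $h$-vertex induced minor, Davies, Rzążewski, Spalding-Jamieson, and Walczak [6] found separators of size $O(h\log h\cdot\sqrt m)$ in $m$-edge graphs. In the same setting, Filtser, Karol, Le, and Lehner [8] found separators made of $O(h\sqrt{n\log n})$ stars. To our knowledge, Conjecture 1 has remained open.

**Our results.** We prove Conjecture 1, with a radius that does not depend on $H$.

**Theorem 3.** *Let $H$ be a graph and $d\ge1$ an integer. Every weighted $n$-vertex graph with no $d$-fat $H$ minor has a balanced separator that is*
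$$\Big(O\Big(\Big\lceil\sqrt{\|H\|\log\|H\|\cdot n/d}\,\Big\rceil\Big),\ 37d\Big)\text{-coverable.}$$
*Moreover, given $H$, $d$, and a weighted graph $G$, a deterministic polynomial-time algorithm returns either such a separator, with the centers of the balls, or a $d$-fat model of $H$ in $G$.*

Compared with Theorem 2, the factor $n^\varepsilon$ disappears, $\|H\|^2$ becomes $\sqrt{\|H\|\log\|H\|}$, and no randomness is used. The proof also bounds coarse pathwidth, and hence coarse treewidth, with no further loss.

**Corollary 1.** *Every $n$-vertex graph with no $d$-fat $H$ minor has a path decomposition whose bags are $\big(O\big(\big\lceil\sqrt{\|H\|\log\|H\|\cdot n/d}\,\big\rceil\big),37d\big)$-coverable.*

Square grids with each edge replaced by a path of length $d$ show that $\Omega(\sqrt{n/d})$ balls of radius $O(d)$ are needed already for $H=K_5$. The factor depending on $\|H\|$ is also best possible, including its logarithm.

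**Theorem 4.** *For every $\rho\ge1$ there are $\alpha>0$ and arbitrarily large graphs $H$ with the following property. For every $d\ge1$, some weighted graph on $n\ge d$ vertices has no $d$-fat $H$ minor and no $\big(\alpha\sqrt{\|H\|\log\|H\|\cdot n/d},\ \rho d\big)$-coverable balanced separator.*

Finally, recall that an *induced minor* is obtained by deleting vertices and contracting edges. For an excluded induced minor we reduce the radius to $1$. This answers a question from [2, Section 5], restated as [8, Conjecture 2].

**Theorem 5.** *Every weighted $n$-vertex graph that excludes an $h$-vertex graph as an induced minor has an $(O(h^4\sqrt n),1)$-coverable balanced separator.*

For fixed $h$ this removes the factor $\sqrt{\log n}$ from the bound of [8], although the dependence on $h$ is worse.

**Our techniques.** The proof of Theorem 3 is self-contained and uses no flows. Its starting point is the scheme of Alon, Seymour, and Thomas [1] and of Plotkin, Rao, and Smith [16], which was adapted to induced minors in [8]. One maintains a partial model of $H$ next to a connected set $K$ that holds most of the weight. The model is extended through $K$, and branch sets that lose contact with $K$ are discarded. We modify this scheme in three ways.

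First, branch sets stay at a fixed distance from $K$ and are reached from $K$ along geodesics. The triangle inequality keeps each geodesic away from the other branch sets; the same observation is used in [6, Section 3]. To keep the geodesics away from each other, we permanently delete a ball around each one. These balls are affordable because every extension is made to consume many vertices of $K$.

Second, we work at one length scale $R$ at a time. A branch set is discarded as soon as all its contacts with $K$ are far from the bulk of the weight. Such contacts stay far as $K$ shrinks, so one layer of at most $n/R$ vertices cuts off all discarded branch sets together. The surviving ones are cut off by region growing around only $O(\|H\|)$ centers. We then double $R$. The costs form a geometric series, which is why no $\log n$ appears.

Third, deleting vertices can create fat minors, so closeness must always be measured in $G$. We therefore let paths jump between vertices that are close in $G$, at a price of $R$ per jump. Each path then makes $O(1)$ jumps, and we can afford to delete a ball around each of them too.

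Theorem 5 has a separate, short proof. It combines a greedy partition into stars with the path sampling of Korhonen and Lokshtanov [12] and a rounding theorem from [6].

## 2 Preliminaries

**Graphs.** Graphs are finite and simple. For a vertex or vertex set $X$ of $G$, we write $N^r[X]$ for the set of vertices at distance at most $r$ from $X$ in $G$. A vertex set is *connected* if it induces a connected subgraph.

In a weighted graph, a vertex set is *heavy* if it carries more than half of the total weight. Any two heavy sets intersect. A set is a balanced separator if and only if it meets every heavy connected set.

**Fat minors.** The next lemma reduces our problem to $d=3$. It is a variant of the reduction by graph powers in [5, Theorem 3] that also decreases the number of vertices.

**Lemma 1.** *Let $G$ be a connected $n$-vertex graph and $d\ge1$. In polynomial time one can compute a graph $G'$ with $V(G')\subseteq V(G)$ and $|V(G')|\le\max(1,2n/d)$, and a partition of $V(G)$ into sets $V_x\subseteq N^d[x]$ for $x\in V(G')$, such that:*

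1. *vertices adjacent in $G'$ are at distance at most $3d$ in $G$;*
2. *if $x\ne y$ and an edge of $G$ joins $V_x$ to $V_y$, then $xy\in E(G')$;*
3. *any $3$-fat model of $H$ in $G'$ can be converted in polynomial time into a $d$-fat model of $H$ in $G$.*

*Proof.* Let $V(G')$ be a maximal set of vertices at pairwise distances greater than $d$. Join two of them if their distance in $G$ is at most $3d$. Define the sets $V_x$ by assigning each vertex of $G$ to a nearest vertex of $G'$. Then $V_x\subseteq N^d[x]$ by maximality, (1) is clear, and (2) holds because $2d+1\le3d$.

If $|V(G')|\ge2$, the balls of radius $\lfloor d/2\rfloor$ around the vertices of $G'$ are disjoint, and each has more than $d/2$ vertices. Hence $|V(G')|\le2n/d$.

For (3), take a $3$-fat model $(B'_f)$ in $G'$. Obtain $B_f$ by replacing each edge of $B'_f$ with a shortest path in $G$. This preserves connectivity and the required intersections, and every vertex of $B_f$ is within distance $3d/2$ of $V(B'_f)$.

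Suppose $\operatorname{dist}_G(B_f,B_g)\le d-1$. Then some vertex is within distance $d/2$ of both $B_f$ and $B_g$; say it belongs to $V_x$. In $G$, the vertex $x$ is within distance $d+d/2+3d/2=3d$ of both $V(B'_f)$ and $V(B'_g)$. Thus $\operatorname{dist}_{G'}(B'_f,B'_g)\le2$, so $f$ and $g$ are equal or incident. ∎

**Jump metrics.** Let $K\subseteq V(G)$ and let $R$ be a positive integer. The *jump graph* of $K$ has vertex set $K$ and two kinds of edges:

- the edges of $G[K]$, each of length $1$;
- a *jump* $xy$ of length $R$ for all $x,y\in K$ with $2\le\operatorname{dist}_G(x,y)\le4$.

Let $\delta^R_K$ be the distance function of the jump graph. Its values are integers or $\infty$, and they do not decrease when $K$ shrinks or $R$ grows.

We call $K$ *$R$-spread* if no $\delta^R_K$-ball of radius $3R$ is heavy. Here and below, heaviness refers to the total weight of $G$, not to that of $K$.

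**Region growing.** We need the following form of the standard argument of [14, 9].

**Lemma 2.** *Let $U$ be $R$-spread, and let $Y\subseteq U$ be covered by $k\ge1$ given $\delta^R_U$-balls of radius $2R$. In polynomial time one can find $Z\subseteq U$ with $|Z|\le4|U|\ln(k+1)/R$ such that every heavy connected subset of $U\setminus Z$ is disjoint from $Y$.*

*Proof.* If $R<\ln(k+1)$, take $Z=U$. Otherwise let $p_1,\dots,p_k$ be the centers of the balls, and set $U_1=U$. For $i=1,\dots,k$ in turn, define
$$\nu_i(t)=|U|/k+|\{v\in U_i:\delta^R_U(p_i,v)\le t\}|.$$
We have $\nu_i(3R)\le(k+1)\,\nu_i(2R)$. So some integer $t_i$ with $2R\le t_i<3R$ satisfies
$$\nu_i(t_i+1)\le(k+1)^{1/R}\,\nu_i(t_i)\le\Big(1+\frac{2\ln(k+1)}R\Big)\nu_i(t_i).$$
Let $X_i$ consist of the vertices $v\in U_i$ with $\delta^R_U(p_i,v)\le t_i$, and let $Z_i$ consist of those with $\delta^R_U(p_i,v)=t_i+1$. Set $U_{i+1}=U_i\setminus(X_i\cup Z_i)$.

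Let $Z=\bigcup_iZ_i$. The sets $X_i$ are disjoint, so $\sum_i\nu_i(t_i)\le2|U|$, which gives the bound on $|Z|$.

No edge of $G$ joins $X_i$ to $U_{i+1}$, and no $X_i$ is heavy because $U$ is $R$-spread. Hence every heavy connected subset of $U\setminus Z$ lies in $U_{k+1}$, which is disjoint from $Y$. ∎

## 3 Proof of Theorem 3

We prove the case $d=3$ in a form that applies to any part of the graph.

**Theorem 6.** *Given a graph $H$, a weighted graph $G$, and a set $V_0\subseteq V(G)$ of size $n$, a deterministic polynomial-time algorithm returns either*

- *a $3$-fat model of $H$ in $G$, or*
- *a set $X$ of $O\big(\sqrt{\|H\|\log\|H\|\cdot n}\big)$ vertices such that $N^{12}[X]$ meets every heavy connected subset of $V_0$.*

Let us first derive the results stated in the introduction.

*Proof of Theorem 3.* We may assume that $G$ is connected, since a balanced separator of a heaviest component is one of $G$. Apply Lemma 1. If $G'$ has one vertex, then $V(G)$ is a $(1,d)$-coverable balanced separator.

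Otherwise give each $x\in V(G')$ the weight $\mathbf w(V_x)$, and apply Theorem 6 to $G'$ with $V_0=V(G')$. A $3$-fat model is converted by Lemma 1(3). In the other outcome we get a balanced separator $S'$ of $G'$ covered by $O\big(\sqrt{\|H\|\log\|H\|\cdot n/d}\big)$ balls of radius $12$ in $G'$. By Lemma 1(2), the set $\bigcup_{x\in S'}V_x$ is a balanced separator of $G$. By Lemma 1(1), it is covered by the balls of radius $12\cdot3d+d=37d$ in $G$ with the same centers. ∎

*Proof of Corollary 1.* Again we may assume that $G$ is connected and $|V(G')|\ge2$. We build a path decomposition of $G'[V_0]$ recursively, starting from $V_0=V(G')$.

Apply Theorem 6 to $G'$ and $V_0$, with weight $1$ on $V_0$ and $0$ elsewhere. This gives a set $S\subseteq V_0$, covered by $O\big(\sqrt{\|H\|\log\|H\|\cdot|V_0|}\big)$ balls of radius $12$ in $G'$, such that each component of $G'[V_0\setminus S]$ has at most $|V_0|/2$ vertices. Concatenate the decompositions of these components, using one empty bag if there are none, and add $S$ to every bag.

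The number of balls needed for a bag is bounded by a geometric series. Replacing each $x$ by $V_x$ gives the required decomposition of $G$. ∎

The main step towards Theorem 6 is the following lemma, which handles a single scale.

**Lemma 3.** *Given $H$, a weighted graph $G$, a heavy connected set $U$, and an integer $R\ge1$, one can compute in polynomial time either a $3$-fat model of $H$ in $G$, or sets $J,C\subseteq U$ such that:*

1. *$|J|\le29|U|/R+28$;*
2. *$|C|\le54\|H\|R$, and $N^4[C]\cap U$ is covered by at most $54\|H\|$ explicitly given $\delta^R_U$-balls of radius $2R$;*
3. *every heavy connected subset of $U$ disjoint from $N^{12}[J]\cup N^4[C]$ is $2R$-spread.*

*Proof.* Write $\delta_K$ for $\delta^R_K$ and $\operatorname{dist}$ for $\operatorname{dist}_G$. The algorithm maintains

- a set $K\subseteq U$ that is either empty, or heavy and connected;
- a set $J\subseteq U$;
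- a subgraph $H'$ of $H$, with subgraphs $B_f$ of $G$ for $f\in V(H')\cup E(H')$;
- for each $u\in V(H')$, a set $C_u\subseteq V(B_u)\cap U$.

Initially $K=U$, and $J$ and $H'$ are empty. At all times we put
$$C=\bigcup_{u\in V(H')}C_u\qquad\text{and}\qquad\Phi=N^{12}[J]\cup N^4[C].$$

A vertex $x\in K$ is a *port* of $u\in V(H')$ if $\operatorname{dist}(x,C_u)=5$. It is *remote* if the $\delta_K$-ball of radius $13R$ around $x$ is not heavy. The set $K$ will only shrink, so a remote vertex stays remote for as long as it is in $K$. Two non-remote vertices are at $\delta_K$-distance at most $26R$, because heavy sets intersect.

We keep the following invariants.

- **(I1)** The subgraphs $B_f$ form a $3$-fat model of $H'$ in $G$.
- **(I2)** The sets $C_u$ are at distance at least $5$ from each other and from $K$.
- **(I3)** The sets $V(B_u)\setminus C_u$ for $u\in V(H')$, and $V(B_e)$ for $e\in E(H')$, are at distance at least $8$ from $K$.
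- **(I4)** If $xx'\in E(G)$ with $x\in K$ and $x'\in U\setminus K$, then $x'\in\Phi$ or $x$ is remote.

While some $\delta_K$-ball of radius $6R$ is heavy, we perform an iteration consisting of three steps.

**Step 1: discard.** Delete from $H'$ every vertex that has no non-remote port, together with its incident edges, and forget the corresponding sets $B_f$ and $C_u$. The sets $K$ and $J$ do not change.

**Step 2: extend.** There are two cases.

*Case (a): some edge $e=uv$ of $H$ is missing from $H'$, although $u,v\in V(H')$.* Name the ends so that $u$ was inserted into $H'$ more recently than $v$. Choose

- a non-remote port $x$ of $u$ and a non-remote port $y$ of $v$;
- in $G$, a path $Q_x$ of length $5$ from $x$ to $C_u$ and a path $Q_y$ of length $5$ from $y$ to $C_v$;
- an $x$–$y$ path $P$ of length at most $26R$ in the jump graph of $K$;
- a connected set $T\subseteq K$ with $x\in T$ and $|T|=\min(R,|K|)$.

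Let $\widehat P$ be the subgraph of $G$ obtained from $P$ by replacing each jump with a shortest path in $G$. Insert $e$ into $H'$ and set
$$B_e\leftarrow Q_y,\qquad B_u\leftarrow B_u\cup Q_x\cup\widehat P\cup G[T],\qquad C_u\leftarrow C_u\cup V(P)\cup T.$$
Add to $J$ the vertices $x$ and $y$ and one end of each jump of $P$.

*Case (b): there is no such edge.* Insert a missing vertex $u$ of $H$ into $H'$. Choose a connected set $T\subseteq K$ with $|T|=\min(R,|K|)$, and set $B_u=G[T]$ and $C_u=T$.

If $H'=H$ after either case, stop and return the model. In particular, $H'\neq H$ whenever Step 2 begins, so the missing vertex in Case (b) exists.

**Step 3: shrink.** Replace $K$ by the vertex set of the heavy component of $G[K\setminus\Phi]$, or by $\emptyset$ if there is none.

**Claim 1.** *All invariants hold initially and after Steps 1 and 3. Invariant (I1) also holds after Step 2.*

*Proof.* Initially they are vacuous. Step 1 clearly preserves (I1)–(I3). For (I4), suppose that $x'$ leaves $\Phi$ in this step. Then $x'\in N^4[C_u]$ for a discarded vertex $u$. By (I2), any neighbor $x\in K$ of $x'$ was a port of $u$, so it is remote.

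Next we check (I1) after Step 2. In Case (b) it follows from $T\subseteq K$, (I2), and (I3). In Case (a), the new $B_u$ is connected, and $B_e$ meets $B_u$ in $y$ and meets $B_v$ in $C_v$. It remains to check distances. Let $z$ be a vertex of $Q_x$, $Q_y$, $\widehat P$, or $T$. We compare $z$ with the sets as they were before the step.

Since $\operatorname{dist}(z,K)\le5$, the vertex $z$ is at distance at least $3$ from all the sets listed in (I3). If $z$ lies in $\widehat P$ or $T$, then $\operatorname{dist}(z,K)\le2$, so by (I2) it is also at distance at least $3$ from every $C_w$.

Suppose that $z$ lies on $Q_x$, and let $a\in C_u$ be the other end of $Q_x$. For $w\ne u$ and $b\in C_w$, invariant (I2) gives
$$10\le\operatorname{dist}(x,b)+\operatorname{dist}(a,b)\le\operatorname{dist}(x,z)+\operatorname{dist}(a,z)+2\operatorname{dist}(z,b)=5+2\operatorname{dist}(z,b).$$
Hence $\operatorname{dist}(z,b)\ge3$. In the same way, $Q_y$ is at distance at least $3$ from $C_w$ for every $w\ne v$.

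So the part added to $B_u$ is at distance at least $3$ from every old $B_f$ with $f\neq u$, and $B_e$ is at distance at least $3$ from every old $B_f$ with $f\neq v$. No distance is required between $B_u$ and $B_e$. This proves (I1).

Now consider the state after Step 3. The vertices added to $C_u$ came from the old $K$, and the new $K$ avoids $N^4[C]$. This gives (I2).

Each new vertex of $V(B_u)\setminus C_u$ or of $B_e$ lies on $Q_x$, on $Q_y$, or on a path replacing a jump. It is therefore within distance $5$ of $J$. The new $K$ is at distance at least $13$ from $J$, which gives (I3).

For (I4), let $x$ be in the new $K$, and let $x'\in U$ be a neighbor of $x$ outside it. If $x'$ was in the old $K$, then $x'\in\Phi$ by the definition of Step 3. Otherwise (I4) held for the edge $xx'$ after Step 1. It still holds, since $\Phi$ has only grown since then and remote vertices stay remote. ◇

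**Claim 2.** *There are at most $|U|/R+1$ iterations. At the end, $|J|\le28(|U|/R+1)$ and $C$ satisfies (2).*

*Proof.* Each iteration removes $T$ from $K$, so each one except possibly the last removes at least $R$ vertices. A path $P$ has at most $26$ jumps, so an iteration adds at most $28$ vertices to $J$.

Call the set added to $C_u$ in one execution of Step 2 a *piece*. Consider a vertex $u$ of the final $H'$, from its last insertion onwards. It received one piece when inserted, and at most one for each edge $uv\in E(H)$. Indeed, once $uv$ is inserted, it can disappear only if $v$ is discarded. If $v$ is later inserted again, then $v$ is the more recent end. So $C$ is a union of at most $|V(H)|+2|E(H)|\le2\|H\|$ pieces.

A piece $V(P)\cup T$ has at most $27R$ vertices. Group the vertices of $P$ by which interval $[jR,(j+1)R)$, for $0\le j\le26$, contains their distance from $x$ along $P$. Since $\delta_U\le\delta_K$ on $K$, each nonempty group lies in the $\delta_U$-ball of radius $R$ around its first vertex. The ball around $x$ also contains $T$. A piece from Case (b) has at most $R$ vertices and lies in one such ball.

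Thus $|C|\le54\|H\|R$, and $C$ is covered by at most $54\|H\|$ $\delta_U$-balls of radius $R$. Finally, each vertex of $N^4[C]\cap U$ belongs to $C$ or is joined to $C$ by an edge or a jump in the jump graph of $U$. So the balls of radius $2R$ with the same centers cover $N^4[C]\cap U$. ◇

Suppose that the loop ends without finding a model of $H$. Then no $\delta_K$-ball of radius $6R$ is heavy. By the monotonicity of jump metrics,
$$\text{every subset of the final set }K\text{ is }2R\text{-spread.}\tag{$*$}$$
If there was no iteration, then $K=U$ and we return $J=C=\emptyset$.

Otherwise, let $L$ be the value of $K$ at the start of the last iteration, and let $c$ be the center of a heavy $\delta_L$-ball of radius $6R$. Choose $\theta\in\{6R+1,\dots,7R\}$ so that the layer
$$Z=\{x\in L:\delta_L(c,x)=\theta\}$$
has at most $|U|/R$ vertices.

**Claim 3.** *Every heavy connected set $D\subseteq U$ that avoids $Z$ and the final set $\Phi$ is contained in the final set $K$.*

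*Proof.* Let $A=\{x\in L:\delta_L(c,x)<\theta\}$. This set is heavy, so it meets $D$. We show that $D\subseteq A$. As $D$ is connected, it suffices to take an edge $xx'$ of $G[D]$ with $x\in A$ and prove that $x'\in A$.

The $\delta_L$-ball of radius $13R$ around $x$ contains the heavy ball of radius $6R$ around $c$. So $x$ was not remote just after Step 1 of the last iteration, when $K=L$. The set $\Phi$ has only grown since then, so $x'$ was not in $\Phi$ at that moment. By (I4), we have $x'\in L$. Hence $\delta_L(c,x')\le\theta$, and $x'\notin Z$ gives $x'\in A$.

Thus $D$ is a heavy connected subset of $L\setminus\Phi$. By Step 3, it lies in the final $K$. ◇

We return $J\cup Z$ and $C$. Properties (1) and (2) follow from Claim 2, and (3) follows from Claim 3 and $(*)$. Each iteration needs only shortest-path computations and comparisons of weights, so the running time is polynomial. ∎

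It remains to apply Lemma 3 at geometrically growing scales.

*Proof of Theorem 6.* Let $M=\|H\|$. If $M\ge n$, return $X=V_0$. Otherwise set
$$R_0=\Big\lceil\sqrt{n\ln M/M}\,\Big\rceil\le n\qquad\text{and}\qquad R_i=2^iR_0 .$$
We run phases $i=0,1,2,\dots$, where phase $i$ produces a set $X_i$. Let $U_0$ be the vertex set of the heavy component of $G[V_0]$, and let $U_{i+1}$ be that of the heavy component of $G[U_i\setminus N^{12}[X_i]]$. We stop as soon as this component does not exist. We will ensure that $U_i$ is $R_i$-spread for every $i\ge1$.

In phase $i$, apply Lemma 3 to $U_i$ and $R_i$. If it finds a model, return the model. Otherwise let $J_i$ and $C_i$ be its output.

- If $i=0$, put $X_0=J_0\cup C_0$.
- If $i\ge1$, apply Lemma 2 to the $R_i$-spread set $U_i$, with $Y=N^4[C_i]\cap U_i$ and $k=54M$. Let $Z_i$ be the resulting set, and put $X_i=J_i\cup Z_i$.

In both cases $U_{i+1}$, if it exists, is disjoint from $N^{12}[J_i]\cup N^4[C_i]$. By Lemma 3(3), it is $R_{i+1}$-spread, as promised.

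A heavy connected set with at most $n$ vertices cannot be $R$-spread for $R\ge n$. Hence $R_i\le n$ in every phase, and there are $O(\log n)$ phases.

Return $X=\bigcup_iX_i$. A heavy connected subset of $V_0$ avoiding $N^{12}[X]$ would, by induction, lie in every $U_i$, and the process would never stop. So no such subset exists. Finally, using $R_i\le n$ and $M<n$,
$$|X|\le54MR_0+\sum_{i\ge0}O\Big(\frac{n\log M}{2^iR_0}\Big)=O\Big(MR_0+\frac{n\log M}{R_0}\Big)=O\big(\sqrt{M\log M\cdot n}\big).\qquad∎$$

## 4 Proofs of Theorems 4 and 5

The lower bound rests on the known fact that a sparse graph on $N$ vertices misses some minor of size $O(N/\log N)$; see Chuzhoy and Nimavat [3]. We include the counting argument.

*Proof of Theorem 4.* By the existence of cubic expanders, there are $\varepsilon>0$ and arbitrarily large cubic graphs $F$ in which, with unit weights, every balanced separator has at least $\varepsilon N$ vertices, where $N=|V(F)|$.

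A minor of $F$ is determined by which vertices are deleted and which edges are deleted, contracted, or kept. So $F$ has at most $2^N3^{3N/2}\le11^N$ minors up to isomorphism. Let $t=\lceil6N/\ln N\rceil$. For large $N$, the number of non-isomorphic graphs with $t$ vertices and $2t$ edges is at least
$$\frac1{t!}\binom{\binom t2}{2t}\ge\Big(\frac{(t-1)^2}{16t}\Big)^t\ge t^{t/2}>11^N .$$
One of these graphs is not a minor of $F$. Add three universal vertices to it and call the result $H$. Then $H$ has minimum degree at least $3$, and $\|H\|\log\|H\|=O(N)$.

Let $G$ arise from $F$ by replacing each edge with a path of length $d$, so that $d\le n\le3Nd/2$. Give weight $1$ to the vertices of $F$ and weight $0$ to the others. Subdividing edges creates no new minors of minimum degree at least $3$. Hence $H$ is not a minor of $G$, and in particular not a $d$-fat minor.

Let $S$ be a $(k,\rho d)$-coverable balanced separator of $G$. As $F$ is cubic, $S$ meets $O_\rho(k)$ of the paths that replace edges. The ends of these paths form a balanced separator of $F$, so $k=\Omega_\rho(N)$. Since $\sqrt{\|H\|\log\|H\|\cdot n/d}=O(N)$, the theorem follows. ∎

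For Theorem 5 we use two known results. For a connected graph $F$, define
$$Q(F)=\max_z\ \sum_{a\ne b}\ \min_{P}\ \sum_{v\in V(P)}z(v).$$
Here $z$ ranges over nonnegative functions on $V(F)$ with sum $1$, the outer sum is over ordered pairs of distinct vertices, and $P$ ranges over the $a$–$b$ paths of $F$.

**Theorem 7** ([6, Theorem 1.6 with Propositions 2.1 and 2.2]). *Let $\beta\ge1$, and let $\Gamma$ exclude the $1$-subdivision of $K_h$ as an induced minor. Suppose that $Q(F)\ge|V(F)|^2/\beta$ for every connected induced subgraph $F$ of $\Gamma$ with at least two vertices. Then one can delete $O(h^2\beta)$ vertices of $\Gamma$ so that every remaining component has at most $\frac23|V(\Gamma)|$ vertices.*

**Theorem 8** (Dvořák and Norin [7]). *Suppose that from every subgraph $\Gamma'$ of $\Gamma$ one can delete at most $s$ vertices so that every remaining component has at most $\frac23|V(\Gamma')|$ vertices. Then $\Gamma$ has treewidth $O(s)$.*

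*Proof of Theorem 5.* Let $G$ exclude the $h$-vertex graph $H$ as an induced minor, where $h\ge2$. Then $G$ has no $2$-fat model of $K_h$. Indeed, given such a model on the vertex set $V(H)$, take for each edge $uv$ of $H$ a shortest $B_u$–$B_v$ path in $B_{uv}$, and add its interior to $B_u$. The enlarged sets $B_u$ show that $H$ is an induced minor of $G$.

Partition $V(G)$ greedily into *stars* $X_1,X_2,\dots$, as follows. In the graph $G-(X_1\cup\dots\cup X_{i-1})$, choose a vertex of maximum degree as the *center* of $X_i$, and let $X_i$ be its closed neighborhood in that graph. By this choice,
$$\Big|N^1[x]\cap\bigcup_{j\ge i}X_j\Big|\le|X_i|\qquad\text{for every }x\in X_i.\tag{$**$}$$
Let $\Gamma$ be obtained from $G$ by contracting every star. It is an induced minor of $G$, and $H$ is an induced minor of the $1$-subdivision of $K_h$. So $\Gamma$ excludes that subdivision as an induced minor. Put $\beta=6h^2\sqrt n$.

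**Claim 4.** *Every connected induced subgraph $F$ of $\Gamma$ with $k\ge2$ vertices satisfies $Q(F)\ge k^2/\beta$.*

*Proof.* Suppose not. By the minimax theorem, we can choose a random $a$–$b$ path in $F$ for each ordered pair $a\ne b$, so that every vertex of $F$ lies on at most $Q(F)$ of these paths in expectation. For $a=b$, use the one-vertex path. If $a$ and $b$ are chosen independently and uniformly, each star lies on the resulting path with probability at most
$$\frac{Q(F)+1}{k^2}\le\frac{2Q(F)}{k^2}<\gamma,\qquad\text{where }\gamma=\frac2\beta .$$
Lift this path to a path $P$ in $G$ between the centers of $a$ and $b$. We can do so using at most three vertices from each star on the path, and no other vertices.

Let $P$ and $P'$ be two independent paths drawn in this way. If $\operatorname{dist}_G(P,P')\le1$, then there are $x\in V(P)\cap X_i$ and $x'\in V(P')\cap X_j$ with $x'\in N^1[x]$. Consider the event that this happens with $i\le j$. Given $P$, inequality $(**)$ leaves at most $3\sum|X_i|$ candidates for $x'$, where the sum is over the stars met by $P$. This quantity has expectation at most $3\gamma n$, and each candidate lies on $P'$ with probability at most $\gamma$. The case $i\ge j$ is symmetric, so
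$$\Pr[\operatorname{dist}_G(P,P')\le1]\le6\gamma^2n=\frac2{3h^4}.$$

We finish by sampling a model, as in [12, 2]. Let $\ddot K$ be $K_h$ with each edge replaced by a path of length $3$. Map the vertices of $\ddot K$ to independent uniform vertices of $F$. Given this map, draw independently for each edge of $\ddot K$ a lifted path between the images of its ends.

Vertex-disjoint edges of $\ddot K$ receive independent paths, and there are at most $\frac12(3h^2/2)^2=\frac98h^4$ pairs of such edges. So with probability at least $1/4$, the paths of every such pair are at distance at least $2$.

In that event, for $u\in V(K_h)$ let $B_u$ be the union of the paths of the edges of $\ddot K$ at $u$. For $e\in E(K_h)$, let $B_e$ be the path of the middle edge of $e$. These subgraphs form a $2$-fat model of $K_h$ in $G$, a contradiction. ◇

By Claim 4, Theorem 7 applies to every induced subgraph of $\Gamma$. Theorem 8 then shows that $\Gamma$ has treewidth $O(h^2\beta)=O(h^4\sqrt n)$.

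Give each star the total weight of its vertices. In any tree decomposition of a weighted graph, some bag is a balanced separator. Choose such a bag in an optimal decomposition of $\Gamma$. The union of its stars is an $(O(h^4\sqrt n),1)$-coverable balanced separator of $G$. ∎

## 5 Conjectures

Theorem 4 settles the dependence on $\|H\|$, but its excluded graphs are sparse, and it does not settle the dependence on $|V(H)|$. For $H=K_h$ and fixed $d$, Theorem 3 gives $O(h\sqrt{n\log h})$ balls. This matches the bound of Le [13] for ordinary minors, which Lin [15] and Conroy, Le, and Spalding-Jamieson [4] recently improved to the optimal $O(h\sqrt n)$. We expect the same improvement in the coarse setting.

**Conjecture 2.** *Every weighted $n$-vertex graph with no $d$-fat $K_h$ minor has an $(O(h\sqrt n),O(d))$-coverable balanced separator.*

For an excluded $h$-vertex induced minor there are now three incomparable bounds. Theorem 3 gives $O(h\sqrt{n\log h})$ balls of constant radius, Theorem 5 gives $O(h^4\sqrt n)$ balls of radius $1$, and [8] gives $O(h\sqrt{n\log n})$ balls of radius $1$. The following statement would imply all three.

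**Conjecture 3.** *Every weighted $n$-vertex graph that excludes an $h$-vertex graph as an induced minor has an $(O(h\sqrt n),1)$-coverable balanced separator.*

## References

1. N. Alon, P. Seymour, and R. Thomas. A separator theorem for nonplanar graphs. *J. Amer. Math. Soc.* 3(4):801–808, 1990.
2. É. Bonnet, H. Le, Ma. Pilipczuk, and Mi. Pilipczuk. Coarse balanced separators in fat-minor-free graphs. arXiv:2604.11318, 2026.
3. J. Chuzhoy and R. Nimavat. Large minors in expanders. arXiv:1901.09349, 2019.
4. J. Conroy, H. Le, and J. Spalding-Jamieson. $K_h$-minor-free graphs have balanced separators of size $O(h\sqrt n)$. arXiv:2611.00663, 2026.
5. J. Davies, R. Hickingbotham, F. Illingworth, and R. McCarty. Fat minors cannot be thinned (by quasi-isometries). arXiv:2405.09383, 2024.
6. J. Davies, P. Rzążewski, J. Spalding-Jamieson, and B. Walczak. Revisiting separators in string graphs, region intersection graphs, and induced-minor-free graphs. arXiv:2610.23792, 2026.
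7. Z. Dvořák and S. Norin. Treewidth of graphs with balanced separations. *J. Combin. Theory Ser. B* 137:137–144, 2019.
8. A. Filtser, N. Karol, H. Le, and F. Lehner. Induced-minor-free graphs admit a star-based separator of size $\tilde O(\sqrt n)$. arXiv:2611.11513, 2026.
9. N. Garg, V. V. Vazirani, and M. Yannakakis. Approximate max-flow min-(multi)cut theorems and their applications. *SIAM J. Comput.* 25(2):235–251, 1996.
10. A. Georgakopoulos and P. Papasoglu. Graph minors and metric spaces. *Combinatorica* 45(3):33, 2025.
11. R. Hickingbotham, F. Illingworth, P. Micek, and B. Walczak. Asymptotic dimension of graphs excluding an induced or fat minor. arXiv:2610.22495, 2026.
12. T. Korhonen and D. Lokshtanov. Induced-minor-free graphs: Separator theorem, subexponential algorithms, and improved hardness of recognition. *SODA 2024*, 5249–5275.
13. H. Le. A separator for minor-free graphs beyond the flow barrier. arXiv:2605.05494, 2026.
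14. T. Leighton and S. Rao. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. *J. ACM* 46(6):787–832, 1999.
15. X. Lin. On separators in $K_h$-minor-free graphs. arXiv:2610.40270, 2026.
16. S. Plotkin, S. Rao, and W. D. Smith. Shallow excluded minors and improved graph decompositions. *SODA 1994*, 462–470.
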